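\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sign}{sign}

\title{Online nonparametric regression on Sobolev balls:\\ exact rates in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $d$-dimensional online least-squares regression with adversarial data against balls of the Sobolev spaces $W_p^\beta$. We determine the minimax regret up to constant factors for every $\beta>0$ and $1\le p\le\infty$. On the critical line $\beta=d/2>d/p$ it is $\sqrt{n\log n}$ for even $d$ and $\sqrt n(\log n)^{1-1/p}$ for odd $d$. For $\beta\le d/p$ it is linear. When $\beta>d/p$, one forecaster attains the minimax order without knowing $\beta$, $p$ or the radius, in polylogarithmic time per round. For $p\ge2$, the kernel forecaster KAAR with a tuned multiscale kernel already attains it, in time $O(\log n)$ per round. For $p<2$ we introduce a variant of KAAR whose regret bound has a Huber-type penalty in place of the squared norm. We also obtain the exact rates for Besov balls.
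\end{abstract}

\section{Introduction}

Let $\cX=[0,1]^d$ and let $(x_t,y_t)_{t\le n}$ be an arbitrary sequence in $\cX\times[-M,M]$. At round $t$ the learner sees $x_t$, outputs $\hat y_t$, and then sees $y_t$. Its regret against a function $f$ and against a class $\cF$ is
\[
R_n(f)=\sum_{t=1}^n(y_t-\hat y_t)^2-\sum_{t=1}^n(y_t-f(x_t))^2,\qquad R_n(\cF)=\sup_{f\in\cF}R_n(f).
\]
The minimax regret $\tilde R_n(\cF)$ is the infimum over forecasters of the supremum of $R_n(\cF)$ over sequences.

For Sobolev balls with $\beta>d/p$, the non-constructive analysis of \citet{RS14} gives regret $n^{1-\beta/d}$ if $\beta<d/2$, $\sqrt n\log n$ if $\beta=d/2$, and $n^{d/(2\beta+d)}$ if $\beta>d/2$. The chaining forecaster of \citet{GG15} is explicit but takes exponential time in general. \citet{ZGGR21} analysed the Kernel Aggregating Algorithm for Regression (KAAR) of \citet{GKV04} with a Sobolev kernel, which takes time $O(n^3)$. Their main bound, for $d/p<\beta\le d/2$, is
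\begin{equation}\label{eq:old}
R_n(\cF)\le C\,n^{1-\frac\beta d\cdot\frac{p-d/\beta}{p-2}+\varepsilon}\log n .
\end{equation}
Its exponent is suboptimal when $p<\infty$ and $\beta<d/2$, and tends to $1$ as $\beta\downarrow d/p$. \citet{LGW25a,LGW25b} later reached the optimal exponents adaptively and in polynomial time, on all Besov balls with $\beta>d/p$, up to logarithmic factors. To our knowledge theirs are the best guarantees for efficient algorithms. The order of the minimax regret at $\beta=d/2$ remained unknown, and no efficient forecaster was known to be optimal up to constants on the whole range.

\paragraph{Overview of the main results and outline of the paper.}
For $\beta>0$ and $1\le p,q\le\infty$ put
\begin{equation}\label{eq:rate}
\rho_n=\begin{cases}
n & \text{if }\beta\le d/p,\\
n^{1-\beta/d} & \text{if } d/p<\beta<d/2,\\
\sqrt n\,(\log n)^{1-1/q} & \text{if } d/p<\beta=d/2,\\
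n^{d/(2\beta+d)} & \text{if } \beta>\max(d/p,d/2).
\end{cases}
\end{equation}
For the Besov space $B^\beta_{pq}$, the index $q$ is that of the space. For the Sobolev space $W_p^\beta$ we set $q=2$ if $\beta$ is an integer and $q=p$ otherwise.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\beta>0$, $1\le p,q\le\infty$ and $R,M>0$. Let $\cF$ be the set of continuous functions of norm at most $R$ in $W_p^\beta(\cX)$ or in $B^\beta_{pq}(\cX)$. Then $\tilde R_n(\cF)\asymp\rho_n$ as $n\to\infty$.

Moreover, for every integer $r\ge1$ and $\delta\in(0,1]$ there is a deterministic forecaster, depending only on $(d,n,M,r,\delta)$, that uses $(\log n)^{O(1)}$ operations per round and has regret $O(\rho_n)$ on all such classes with $d/p+\delta\le\beta<r$.
\end{theorem}

For example, the minimax regret against Lipschitz functions on the square has order $\sqrt{n\log n}$. Table~\ref{tab} compares Theorem~\ref{thm:main} with earlier bounds.

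\begin{table}[h]
\centering
\resizebox{\textwidth}{!}{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\toprule
& \citet{RS14} & \citet{ZGGR21} & \citet{LGW25b} & This paper (exact order)\\
\midrule
$\beta>\max(\frac dp,\frac d2)$ & $n^{\frac d{2\beta+d}}$ & $n^{\frac d{2\beta+d}+\varepsilon}$, $p\ge2$ & $\tilde O(n^{\frac d{2\beta+d}})$ & $n^{\frac d{2\beta+d}}$\\
$\frac dp<\beta=\frac d2$, $d$ even & $\sqrt n\log n$ & $n^{\frac12+\varepsilon}$ & $\tilde O(\sqrt n)$ & $\sqrt{n\log n}$\\
$\frac dp<\beta=\frac d2$, $d$ odd & $\sqrt n\log n$ & $n^{\frac12+\varepsilon}$ & $\tilde O(\sqrt n)$ & $\sqrt n(\log n)^{1-\frac1p}$\\
$\frac dp<\beta<\frac d2$ & $n^{1-\frac\beta d}$ & bound \eqref{eq:old} & $\tilde O(n^{1-\frac\beta d})$ & $n^{1-\frac\beta d}$\\
\midrule
Total time & non-constructive & $n^3$ & polynomial & $n(\log n)^{O(1)}$\\
\bottomrule
\end{tabular}}
\caption{Regret on balls of $W_p^\beta$. The notation $\tilde O$ hides logarithmic factors.}\label{tab}
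\end{table}

Section~\ref{sec:not} fixes notation. Section~\ref{sec:up} gives the forecasters and their upper bounds, and Section~\ref{sec:low} gives the lower bounds. Theorem~\ref{thm:main} follows from Theorems~\ref{thm:adapt} and~\ref{thm:low}, and from the bound $M^2n$ obtained by always predicting $0$. Section~\ref{sec:disc} discusses earlier work and computation. The proofs are in the appendices.

\section{Notation and background}\label{sec:not}

We take $n\ge4$. Dividing labels, predictions and comparators by $4M$, we assume from now on that $M=1/4$. Constants $c,C>0$ may change from line to line. They may depend on $d,\beta,p,q,R,r,\delta$, but not on $n$, the data, or $f\in\cF$. The Euclidean norm is $|\cdot|$, and $\|z\|_A^2=z^\top Az$.

\subsection{Sobolev and Besov spaces}

For non-integer $\beta$, $W_p^\beta$ is defined with the Gagliardo seminorm (the H\"older seminorm if $p=\infty$), as in \citet{ZGGR21}. Let $\omega_r(f,h)_p$ be the $r$-th modulus of smoothness of $f$ in $L_p(\cX)$. The Besov norm is
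\[
\|f\|_{B^\beta_{pq}}=\|f\|_p+\big\|\big(2^{j\beta}\omega_r(f,2^{-j})_p\big)_{j\ge0}\big\|_{\ell_q},
\]
and all integers $r>\beta$ give equivalent norms. We use the following standard facts \citep{DS93,DeV98,Tri06}:
\begin{equation}\label{eq:emb}
B^\beta_{p1}\hookrightarrow W_p^\beta\hookrightarrow B^\beta_{p\infty};\qquad
W_p^\beta=B^\beta_{pp}\ \text{ if }\beta\notin\mathbb N\text{ or }p=2;\qquad
B^\beta_{p\infty}\hookrightarrow C(\cX)\ \text{ if }\beta>d/p.
\end{equation}

\subsection{Dyadic polynomial expansions}

Let $\cD_j$ be the partition of $\cX$ into $2^{jd}$ dyadic cubes. A cube $Q\in\cD_j$ has depth $j(Q)=j$ and lower corner $x_Q$. Let $\cP$ be the space of polynomials of total degree less than $r$, and let $D=\dim\cP$. For $x\in Q$, let $\phi_Q(x)\in[0,1]^D$ be the vector of monomials of degree less than $r$ in $2^j(x-x_Q)$. Set $\phi_Q=0$ outside $Q$.

Let $\Pi_Q$ be the orthogonal projection of $L_2(Q)$ onto $\cP$, and let $f_j=\sum_{Q\in\cD_j}\mathbf 1_Q\Pi_Qf$ and $f_{-1}=0$. For $Q\in\cD_j$ define $\bar c_Q,c_Q\in\R^D$ by
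\[
f_j=\ip{\bar c_Q}{\phi_Q}\quad\text{and}\quad f_j-f_{j-1}=\ip{c_Q}{\phi_Q}\quad\text{on }Q,
\]
and put
\[
b_j(u)=2^{j\beta}\Big(2^{-jd}\sum_{Q\in\cD_j}|c_Q|^u\Big)^{1/u},
\]
with a maximum if $u=\infty$. This quantity is nondecreasing in $u$.

\begin{lemma}\label{lem:coef}
Let $0<\beta<r$, $1\le u,q\le\infty$, and let $f$ be continuous. Then $\|(b_j(u))_j\|_{\ell_q}\le C\|f\|_{B^\beta_{uq}}$ and $|\bar c_Q|\le C\|f\|_\infty$. If $\beta>d/p$, then $\|f-f_j\|_\infty\le C2^{-j(\beta-d/p)}\|f\|_{B^\beta_{p\infty}}$.
\end{lemma}

We truncate all expansions at depth $j^*=\lceil\delta^{-1}\log_2n\rceil$. If $\beta\ge d/p+\delta$, then $\|f-f_{j^*}\|_\infty\le C/n$ for $f\in\cF$. If $f$ and $g$ are bounded by a constant, then
\begin{equation}\label{eq:approx}
R_n(f)-R_n(g)=\sum_t\big(f(x_t)-g(x_t)\big)\big(2y_t-f(x_t)-g(x_t)\big)\le Cn\|f-g\|_\infty .
\end{equation}
It is therefore enough to compete with $f_{j^*}$.

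\subsection{KAAR}

KAAR is the kernel form of the forecaster of \citet{Vov01} and \citet{AW01}. Given an RKHS $\mathcal H$ and $\tau>0$, it predicts the value at $x_t$ of the minimiser of
\[
g\mapsto\sum_{s<t}(y_s-g(x_s))^2+g(x_t)^2+\tau\|g\|_{\mathcal H}^2 .
\]
With $K_n$ the kernel matrix of the inputs, it satisfies \citep{GKV04}
\begin{equation}\label{eq:kaar}
R_n(g)\le\tau\|g\|_{\mathcal H}^2+M^2\log\det(I+K_n/\tau)\qquad\text{for all }g\in\mathcal H .
\end{equation}

\section{Main results: upper bounds}\label{sec:up}

\subsection{Key preliminary result: KAAR with a Huber-type penalty}\label{sec:huber}

When $p<2$, a function in $\cF$ can have a few large coefficients, for which the squared norm in \eqref{eq:kaar} charges too much. We replace it with a penalty of linear growth.

Consider features $\Phi_t\in\R^K$, and call some of the $K$ coordinates \emph{Huber coordinates}. Set
\[
\psi_i(z)=z\arctan z-\tfrac12\log(1+z^2)\ \text{ for these},\qquad \psi_i(z)=\tfrac12z^2\ \text{ for the others}.
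\]
The second derivative $h_i=\psi_i''$ equals $1/(1+z^2)$ or $1$, respectively. Hence
\begin{equation}\label{eq:psi}
2\psi_i(z)\le z^2\ \text{ always},\qquad 2\psi_i(z)\le\pi|z|^u\ \text{ for Huber coordinates and }1\le u\le2 .
\end{equation}
Let $\Psi(w)=\sum_i\psi_i(w_i)$, $H(w)=\nabla^2\Psi(w)$ and $G_t=\sum_{s\le t}\Phi_s\Phi_s^\top$. Define
\begin{align*}
F_t(w)&=\tfrac12\sum_{s\le t}(y_s-\ip w{\Phi_s})^2+\Psi(w)+\tfrac14\log\det\big(H(w)+G_t\big),\\
\tilde F_t(w)&=F_{t-1}(w)+\tfrac12\ip w{\Phi_t}^2 .
\end{align*}
\emph{Huber-KAAR} predicts $\hat y_t=\ip{w_t}{\Phi_t}$, where $w_t=\argmin\tilde F_t$. Without Huber coordinates the determinant does not depend on $w$, and this is KAAR with $\tau=1$.

\begin{theorem}\label{thm:huber}
Each $\tilde F_t$ is strictly convex and has a minimiser. If $|y_t|\le1/4$ for all $t$, then for every $w\in\R^K$,
\[
\sum_{t=1}^n(y_t-\hat y_t)^2\le\sum_{t=1}^n(y_t-\ip w{\Phi_t})^2+2\Psi(w)+\tfrac12\log\det(I+G_n).
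\]
\end{theorem}

The idea of adding the log-determinant of the Hessian to the objective comes from the portfolio algorithm of \citet{JOG22}. Heavy-tailed priors were used in online regression by \citet{Ger13}, through exponential weights. Theorem~\ref{thm:huber} needs only convex minimisation, and its complexity term has the same form as that of KAAR.

\subsection{Regret of KAAR when $p\ge2$}

A \emph{profile} is a positive sequence $\sigma=(\sigma_j)_{1\le j\le j^*}$. It defines the kernel
\[
\mathcal K_\sigma(x,x')=\ip{\phi_\cX(x)}{\phi_\cX(x')}+\sum_{j=1}^{j^*}\sigma_j^2\sum_{Q\in\cD_j}\ip{\phi_Q(x)}{\phi_Q(x')} .
\]
Let $\bar j=\lfloor d^{-1}\log_2n\rfloor$. Let $\Sigma$ consist of the following profiles, for integers $0\le k\le\log_2n$:
\begin{align*}
\text{smooth:}\quad&\sigma_j^2=\frac{2^{kd}}n\,4^{r(k-j)}\ \ (j\le k),\qquad \sigma_j^2=\frac{2^{kd}}n\,(j-k)^{-2}\ \ (j>k);\\
\text{rough:}\quad&\sigma_j^2=2^{-k}(1+|j-\bar j|)^{-2};\\
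\text{flat:}\quad&\sigma_j^2=2^{-k}.
\end{align*}

\begin{theorem}\label{thm:tree}
Let $\cF$ be as in Theorem~\ref{thm:main}, with $p\ge2$ and $d/p+\delta\le\beta<r$. If $\beta=d/2$, assume $q\ge2$; this always holds for Sobolev balls. There is an explicit $\sigma\in\Sigma$ such that KAAR with kernel $\mathcal K_\sigma$ and $\tau=1$ satisfies $R_n(\cF)\le C\rho_n$. It can be run with $O(\log n)$ operations per round.
\end{theorem}

The algorithm of \citet{ZGGR21} also does better than \eqref{eq:old} once it is retuned.

\begin{proposition}\label{prop:sob}
Let $\cF$ be as in Theorem~\ref{thm:main}, with $d/p<\beta\le d/2$, and let $\varepsilon>0$. KAAR on the Sobolev RKHS $W_2^s(\cX)$, with $s=d/2+\varepsilon(\beta-d/p)$ and $\tau=n^{\beta/d}$, satisfies $R_n(\cF)\le C_\varepsilon\,n^{1-\beta/d+\varepsilon}\log n$.
\end{proposition}

\subsection{An adaptive forecaster for all $p\ge1$}\label{sec:alg}

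Set
\[
\ell=\lceil\log_2\log_2n\rceil,\qquad i_0=\lceil4\ell/\delta\rceil,\qquad L=\ell+i_0 .
\]
The forecaster has three components. The outputs of the first two are clipped to $[-M,M]$.

\paragraph{Local learners.}
For a cube $Q$ of depth at most $j^*$ and $\sigma\in\Sigma$, the learner $\mathsf A(Q,\sigma)$ runs Huber-KAAR on the rounds with $x_t\in Q$. Its feature vector consists of $\phi_Q(x_t)$ and of $\sigma_{j(P)}\phi_P(x_t)$ for all dyadic $P\subsetneq Q$ with $j(P)\le j^*$. The Huber coordinates are those of the cubes $P\subsetneq Q$ with $j(P)\le j(Q)+L$. Each minimisation is carried out to accuracy $n^{-2}$ in value.

\paragraph{A gradient learner.}
This component is needed only for Besov balls with $\beta=d/2$ and $q<2$. For $0\le j\le j^*$ let $\Phi^j(x)=(\phi_Q(x))_{Q\in\cD_j}$. The learner keeps scalars $a_{j,t}$ and vectors $v_{j,t}$, all starting at $0$. It outputs the clipped value $\check y_t$ of $\sum_ja_{j,t}z_{j,t}$, where $z_{j,t}=\ip{v_{j,t}}{\Phi^j(x_t)}$. With $g_t=2(\check y_t-y_t)$, it then sets
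\[
a_{j,t+1}=a_{j,t}-n^{-1/2}g_tz_{j,t},\qquad
v_{j,t+1}=\mathrm{Proj}_j\big(v_{j,t}-n^{-1/2}g_t\Phi^j(x_t)\big),
\]
where $\mathrm{Proj}_j$ clips each coordinate to $[-2^{-j\delta},2^{-j\delta}]$. The split into a magnitude and a direction follows \citet{CO18}.

\paragraph{Mixers.}
Each cube $Q$ of depth at most $j^*$ carries a mixer, active on the rounds with $x_t\in Q$. It averages its experts with weights proportional to $\exp(-2\times\text{past loss on these rounds})$. Its experts are:
\begin{itemize}
\item the learners $\mathsf A(Q,\sigma)$ for $\sigma\in\Sigma$;
\item if $j(Q)<j^*$, one expert that copies the mixer at the child of $Q$ containing $x_t$;
\item if $Q=\cX$, the gradient learner.
\end{itemize}
The forecast $\hat y_t$ is the output of the mixer at $\cX$. This recursion is context-tree weighting \citep{WST95}, which \citet{KCB20} applied to online nonparametric learning.

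\begin{theorem}\label{thm:adapt}
This forecaster satisfies $R_n(\cF)\le C\rho_n$ for every class $\cF$ of Theorem~\ref{thm:main} with $d/p+\delta\le\beta<r$. It can be run with $O((\log n)^{C_0d/\delta})$ operations per round, where $C_0$ is an absolute constant.
\end{theorem}

\begin{remark}
The proof also covers sequences shorter than $n$, and $\sum_{2^i\le n}\rho_{2^i}\le C\rho_n$. Restarting at powers of two therefore removes the need to know $n$. Mixing over all integers $r,1/\delta\le\ell$ removes these two inputs as well, at a cost of $n^{o(1)}$ operations per round.
\end{remark}

\section{Lower bounds}\label{sec:low}

\begin{theorem}\label{thm:low}
For every class $\cF$ of Theorem~\ref{thm:main} and all large $n$, $\tilde R_n(\cF)\ge c\rho_n$.
\end{theorem}

For $\beta>d/p$ and $\beta\ne d/2$ these orders are known \citep{RS14,ZGGR21}. At $\beta=d/2$ the bound of \citet{ZGGR21} is $c\sqrt n$. We gain the logarithmic factor by using about $\log n$ scales at once. For even $d$ the derivatives of order $d/2$ must stay bounded. We enforce this with a stopping rule, as in the lower bound for planar matchings \citep{AKT84,Tal14}. The case $\beta\le d/p$ reduces to learning thresholds, which is impossible online \citep{Lit88}.

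\section{Discussion}\label{sec:disc}

\subsection{Comparison with earlier work}

The proof of \eqref{eq:old} approximates $f$ by a band-limited function. Such linear approximation is inefficient in the supremum norm when $p<\infty$. The approximant appears only in the analysis, so it may depend nonlinearly on $f$. Proposition~\ref{prop:sob} and Theorem~\ref{thm:tree} use coefficient thresholding \citep{DeV98}, which \citet{LGW25b} also use to analyse their wavelet forecaster. Compared with that work, we remove the logarithmic factors and obtain all the rates in near-linear time. Their results also cover other convex losses and local smoothness, which we do not treat.

The dependence on the parity of $d$ reflects the definition of Sobolev spaces. For odd $d$, $W_p^{d/2}$ is $B^{d/2}_{pp}$. For even $d$ and $p>2$, it is contained in $B^{d/2}_{22}$.

A bound of order $n^{1-1/p}$ has been stated for $\beta<d/p$ on the basis of uniform convexity \citep[Section~5.8]{RS15}, and is quoted by \citet[Section~5.2]{ZGGR21}. Theorem~\ref{thm:low} shows that it fails for arbitrary inputs, even when the comparators are smooth and bounded by $M$. The convexity argument needs bounded point evaluations, which are not available in this range.

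\subsection{Computational complexity}

We count operations on real numbers, with $\exp$, $\log$ and $\arctan$ at unit cost. For $p\ge2$, Theorem~\ref{thm:tree} lowers the total time of KAAR from $O(n^3)$ to $O(n\log n)$. The Nystr\"om method of \citet{JGR19} approaches linear time only as $\beta\to\infty$. Our saving comes from eliminating variables along the dyadic tree, as in multiscale Kalman filtering \citep{CWB94}.

The adaptive forecaster also solves convex problems of dimension $O((\log n)^{5d/\delta})$, so its running time is mainly of theoretical interest. We have not optimised this exponent or tracked how the constants depend on $d$ and $R/M$.

\appendix

\section{Proof of Lemma~\ref{lem:coef}}

Whitney's inequality, summed over cubes, states that the $L_u$ distance from $f$ to the functions that lie in $\cP$ on each cube of $\cD_j$ is at most $C\omega_r(f,2^{-j})_u$ \citep{DS93,DeV98}. The projection $\Pi_Q$ fixes $\cP$, and by scaling its norm on $L_u(Q)$ does not depend on $Q$. Hence $\|f-f_j\|_u\le C\omega_r(f,2^{-j})_u$.

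All norms on $\cP$ are equivalent. After scaling, this gives
\[
b_j(u)\le C2^{j\beta}\|f_j-f_{j-1}\|_u\qquad\text{and}\qquad|\bar c_Q|\le C\|f\|_\infty .
\]
The first two claims follow. Since $f$ is continuous, $f_j\to f$ uniformly. Finally,
\begin{equation}\label{eq:cmax}
\max_{Q\in\cD_j}|c_Q|\le b_j(p)\,2^{-j(\beta-d/p)},
\end{equation}
and summing over the depths beyond $j$ proves the last claim. \qed

\section{Proof of Theorem~\ref{thm:huber}}

\paragraph{Convexity.}
Let $W_t=\frac12\Psi+\frac14\log\det(H+G_t)$. For $S\subseteq\{1,\dots,K\}$, let $\gamma_S\ge0$ be the principal minor of $G_t$ on the complement of $S$, the empty minor being $1$. Since $H$ is diagonal, $\det(H+G_t)=\sum_S\gamma_S\prod_{i\in S}h_i$. Therefore
\[
4W_t(w)=\log\sum_S\gamma_S\exp\Big(\sum_{i\in S}(2\psi_i+\log h_i)(w_i)+\sum_{i\notin S}2\psi_i(w_i)\Big).
\]
For a Huber coordinate, $(2\psi_i+\log h_i)''(z)=4z^2/(1+z^2)^2\ge0$. For the others, $\log h_i=0$. Every exponent is thus convex, and so is $W_t$.

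The functions $2\psi_i+\log h_i$ are convex and even and vanish at $0$, so they are nonnegative. Hence $W_t\ge W_0\ge0$, and $F_t,\tilde F_t\ge\Psi/2\ge0$. The function $\tilde F_t$ is the sum of $W_{t-1}$, of $\Psi/2$, and of a quadratic with Hessian $G_t$. It is therefore strictly convex and coercive.

\paragraph{Growth around the minimiser.}
Let $a,b\in\R$ and $\zeta^2=h_i(a)(a-b)^2$ with $\zeta\ge0$. For a Huber coordinate we have $h_i(a\pm z)\ge(\sqrt{1+a^2}+z)^{-2}$ for $z\ge0$. Taylor's formula and a change of variable give
\[
\psi_i(a)-\psi_i(b)-\psi_i'(b)(a-b)\ge\int_0^{|a-b|}\frac{z\,dz}{(\sqrt{1+a^2}+z)^2}=\int_0^\zeta\frac{z\,dz}{(1+z)^2}\ge\frac18\min(1,\zeta^2).
\]
For the other coordinates the left side equals $\zeta^2/2$, so the final bound holds too. Fix $w$ and write $\Delta=w-w_t$. Since $\nabla\tilde F_t(w_t)=0$ and $W_{t-1}$ is convex,
\begin{equation}\label{eq:growth}
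\Gamma:=\tilde F_t(w)-\tilde F_t(w_t)\ge\tfrac12\|\Delta\|_{G_t}^2+\tfrac1{16}\min\big(1,\|\Delta\|^2_{H(w)}\big).
\end{equation}

\paragraph{One round.}
Let $A=H(w)+G_t$ and $v=\Phi_t^\top A^{-1}\Phi_t$. Then
\[
\log\det A-\log\det\big(H(w)+G_{t-1}\big)=-\log(1-v)\ge v .
\]
Also $\tilde F_t(w_t)\ge\min F_{t-1}+\hat y_t^2/2$. Expanding the last square in $F_t$ gives
\begin{align*}
F_t(w)&\ge\tilde F_t(w)+\tfrac12y_t^2-y_t\ip w{\Phi_t}+\tfrac14v\\
&\ge\min F_{t-1}+\tfrac12(y_t-\hat y_t)^2+\Big[\Gamma+\tfrac14v-y_t\ip\Delta{\Phi_t}\Big].
\end{align*}
We show that the bracket is nonnegative. If $\|\Delta\|_{H(w)}\le1$, then $\Gamma\ge\|\Delta\|_A^2/16$ by \eqref{eq:growth}, and
\[
|y_t\ip\Delta{\Phi_t}|\le\tfrac14\|\Delta\|_A\sqrt v\le\tfrac1{16}\|\Delta\|_A^2+\tfrac14v .
\]
If $\|\Delta\|_{H(w)}>1$, then
\[
|y_t\ip\Delta{\Phi_t}|\le\tfrac12\ip\Delta{\Phi_t}^2+\tfrac1{32}\le\Gamma .
\]
As $w$ was arbitrary, $\min F_t\ge\min F_{t-1}+\frac12(y_t-\hat y_t)^2$. Summing over $t$ and using $F_0\ge0$ gives $\sum_t(y_t-\hat y_t)^2\le2F_n(w)$ for every $w$. Since $H(w)\preceq I$, the theorem follows. \qed

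\section{Proof of the regret bound in Theorem~\ref{thm:tree}}\label{app:tree}

We first bound the regret of a local learner $\mathsf A(Q,\sigma)$ that minimises exactly, for any value of $L\ge0$. KAAR with kernel $\mathcal K_\sigma$ is the case $Q=\cX$, $L=0$, without clipping. Clipping can only reduce the loss.

Let $f\in\cF$, and let $n_P$ be the number of inputs in $P$. Consider the comparator $\ip{\bar c_Q}{\phi_Q}+\sum_P\ip{c'_P}{\phi_P}$, where $P$ ranges over the strict subcubes of $Q$ of depth at most $j^*$ and $c'_P\in\R^D$. It equals $f_{j^*}$ on $Q$ when $c'_P=c_P$. Apply Theorem~\ref{thm:huber} with $w_Q=\bar c_Q$ and $w_P=c'_P/\sigma_{j(P)}$, and bound the determinant by the product of the diagonal entries. The regret on the rounds in $Q$ is at most
\begin{equation}\label{eq:local}
C\log n+\sum_P\mathrm{pen}_P+\frac D2\sum_P\log\big(1+\sigma_{j(P)}^2n_P\big).
\end{equation}
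Here $\mathrm{pen}_P$ is the contribution of $w_P$ to $2\Psi(w)$. By \eqref{eq:psi}, $\mathrm{pen}_P\le|w_P|^2$ always, and $\mathrm{pen}_P\le\pi D|w_P|^u$ for $u\in[1,2]$ if the coordinates of $P$ are Huber coordinates. By concavity of the logarithm,
\begin{equation}\label{eq:V}
\sum_{j=1}^{j^*}\sum_{P\in\cD_j}\log(1+\sigma_j^2n_P)\le V(\sigma):=\sum_{j=1}^{j^*}2^{jd}\log\big(1+\sigma_j^2n2^{-jd}\big)\le n\sum_{j=1}^{j^*}\sigma_j^2 .
\end{equation}
By \eqref{eq:emb} and Lemma~\ref{lem:coef}, for every finite $u\in[1,p]$,
\begin{equation}\label{eq:level}
\sum_{P\in\cD_j}|c_P|^u\le C2^{j(d-\beta u)} .
\end{equation}
In the three cases below we take $Q=\cX$ and use only $\mathrm{pen}_P\le|w_P|^2$. The bounds therefore hold for every $L$.

\paragraph{The case $\beta>d/2$.}
Take the smooth profile with $k=\lfloor\log_2n/(2\beta+d)\rfloor$. Put $N=2^{kd}\asymp n^{d/(2\beta+d)}$, so that $\sqrt{N/n}\asymp2^{-k\beta}$. Let $u=\min(p,2)$. We allow $p<2$ here for later use; in all cases $\beta u>d$. Define $T_j=\sum_{P\in\cD_j}|c_P/\sigma_j|^u$. By \eqref{eq:level} and $\beta<r$,
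\begin{equation}\label{eq:T}
T_j\le C2^{jd}\quad(j\le k),\qquad T_{k+i}\le CNi^22^{-i(\beta u-d)}\quad(i\ge1).
\end{equation}
Moreover $V(\sigma)\le\sum_{j\le k}2^{jd}\log(1+2^{(2r+d)(k-j)})+N\sum_{i\ge1}i^{-2}$. Hence
\begin{equation}\label{eq:smooth}
\sum_jT_j+V(\sigma)\le CN .
\end{equation}
If $p\ge2$, then $u=2$. Now \eqref{eq:local} with $c'_P=c_P$ and \eqref{eq:approx} give $R_n(f)\le CN$.

\paragraph{The case $d/p<\beta<d/2$.}
Let $\lambda=2^{-\bar j\beta}\asymp n^{-\beta/d}$. Take the rough profile with $k=\lfloor\bar j\beta\rfloor$, so that $\sigma_j^2\asymp\lambda(1+|j-\bar j|)^{-2}$ and $V(\sigma)\le Cn\lambda$. Set $c'_P=0$ if $j(P)=\bar j+i$ with $i\ge1$ and $|c_P|\le\lambda/i^2$. Otherwise set $c'_P=c_P$. The comparator is then within $C\lambda$ of $f$ in the supremum norm.

For $j\le\bar j$, \eqref{eq:level} with $u=2$ gives
\[
\sum_{P\in\cD_j}|c'_P|^2\le Cn\lambda^2\,2^{-(\bar j-j)(d-2\beta)} .
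\]
For $j=\bar j+i$, fix a finite $u\in(d/\beta,p]$. Then $u>2$, and
\[
\sum_{P\in\cD_j}|c'_P|^2\le(i^2/\lambda)^{u-2}\sum_{P\in\cD_j}|c_P|^u\le Cn\lambda^2\,i^{2u-4}\,2^{-i(\beta u-d)} .
\]
Both bounds decay geometrically in $|j-\bar j|$. Dividing by $\sigma_j^2$ and summing gives $\sum_P\mathrm{pen}_P\le Cn\lambda$. By \eqref{eq:local} and \eqref{eq:approx}, $R_n(f)\le Cn\lambda$.

\paragraph{The case $d/p<\beta=d/2$ and $q\ge2$.}
Here $\sum_{P\in\cD_j}|c_P|^2=b_j(2)^2$. We claim that $\|(b_j(2))_j\|_{\ell_q}\le C$. For Besov balls this follows from Lemma~\ref{lem:coef} and $b_j(2)\le b_j(p)$. For Sobolev balls with odd $d$, use $W_p^\beta=B^\beta_{pp}$. For even $d$, use $W_p^\beta\hookrightarrow W_2^\beta=B^\beta_{22}$.

H\"older's inequality now gives $\sum_{j\le j^*}b_j(2)^2\le C(\log n)^{1-2/q}$. With the flat profile and $c'_P=c_P$,
\[
R_n(f)\le C\big(\log n+2^k(\log n)^{1-2/q}+2^{-k}n\log n\big).
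\]
Choosing $k$ with $2^k\asymp\sqrt n(\log n)^{1/q}$ gives $R_n(f)\le C\sqrt n(\log n)^{1-1/q}$. \qed

\section{Proof of Proposition~\ref{prop:sob}}

Extend $f\in\cF$ boundedly to a function in $B^\beta_{p\infty}(\R^d)$ with support in a fixed compact set. Expand it as $\sum_{j\ge0}\sum_m\theta_{jm}\xi_{jm}$ in compactly supported wavelets of regularity greater than $s$, normalised in $L_\infty$. We use the standard properties of this expansion \citep{Tri06}. Level $j$ has at most $C2^{jd}$ nonzero terms, and $\|\theta_j\|_p\le C2^{-j(\beta-d/p)}$. For any coefficients $\theta'$,
\[
\Big\|\sum\theta'_{jm}\xi_{jm}\Big\|_\infty\le C\sum_j\|\theta'_j\|_\infty,\qquad
\Big\|\sum\theta'_{jm}\xi_{jm}\Big\|^2_{W_2^s}\le C\sum_j2^{j(2s-d)}\|\theta'_j\|_2^2 .
\]
Let $\lambda=n^{-\beta/d}=1/\tau$, and let $g$ keep the terms with $|\theta_{jm}|>\lambda$. These occur only at levels $j\le j_1$, where $2^{j_1(\beta-d/p)}\asymp1/\lambda$. Hence $\|f-g\|_\infty\le C\lambda\log n$.

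Put $u=d/\beta\in[2,p)$. H\"older's inequality gives $\|\theta_j\|_u\le C$. The kept coefficients of each level therefore have squared sum at most $C\lambda^{2-u}=Cn\lambda^2$. Also $2^{j_1(2s-d)}\le C_\varepsilon\lambda^{-2\varepsilon}\le C_\varepsilon n^\varepsilon$. Thus
\[
\tau\|g\|_{W_2^s}^2\le C_\varepsilon n^{1+\varepsilon}\lambda\log n .
\]
The kernel is bounded, so $\log\det(I+K_n/\tau)\le\operatorname{tr}K_n/\tau\le C_\varepsilon n\lambda$. We conclude by \eqref{eq:kaar} and \eqref{eq:approx}. \qed

\section{Proof of the regret bound in Theorem~\ref{thm:adapt}}

\paragraph{Effect of the mixers.}
For $|y|\le1/4$, the function $z\mapsto e^{-2(y-z)^2}$ is concave on $[-1/4,1/4]$. A mixer with $m$ experts therefore loses at most $\frac12\log m$ more than each of them \citep[Section~3.3]{CBL06}. Here $m\le C\log n$.

A \emph{pruning} is a set $\cT$ of cubes of depth at most $j^*$ that contains $\cX$, and that contains the parent and the siblings of each of its other members. Its leaves partition $\cX$. The loss of the copying expert at a cube is the sum of the losses of the mixers at its children. By induction from the leaves, for every pruning $\cT$ and every $\sigma\in\Sigma$,
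\begin{equation}\label{eq:ctw}
\sum_t(y_t-\hat y_t)^2\le\sum_{Q\text{ leaf of }\cT}\big(\text{loss of }\mathsf A(Q,\sigma)\big)+C|\cT|\log n .
\end{equation}

By \eqref{eq:growth}, an $n^{-2}$-approximate minimiser changes a local prediction by at most $\sqrt2/n$. This changes the clipped loss by at most $\sqrt2/n$. Each round belongs to one leaf, so the total effect on \eqref{eq:ctw} is at most $\sqrt2$. We may therefore assume exact minimisation.

Taking $\cT=\{\cX\}$ and applying Appendix~\ref{app:tree} settles all the cases of Theorem~\ref{thm:tree}. Two cases remain.

\paragraph{The case $p<2$.}
Here $\beta>d/2$. Take $k$, $N$, $\sigma$ and $u=p$ as in \eqref{eq:T}. We use a partition adapted to $f$, in the spirit of \citet{BS67}. Call a cube $P$ \emph{exceptional} if $k+i_0<j(P)\le j^*$ and $|c_P|>\sigma_{j(P)}$. Since $\beta p-d\ge\delta$, \eqref{eq:T} shows that the number of exceptional cubes is at most
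\[
\sum_{i>i_0}T_{k+i}\le CN\sum_{i>i_0}i^22^{-i\delta}\le CN2^{-i_0\delta/2}\le CN/(\log n)^2 .
\]
Let $j_0=\max(0,k-\ell)$. Let $\cT$ be the smallest pruning that contains $\cD_{j_0}$ and all exceptional cubes. Each exceptional cube adds at most $2^dj^*$ members, so
\[
|\cT|\le2\cdot2^{j_0d}+Cj^*N/(\log n)^2\le C(1+N/\log n).
\]

Let $Q$ be a leaf and let $P\subsetneq Q$ have depth at most $j^*$. Put $w_P=c_P/\sigma_{j(P)}$. If $j(P)\le j(Q)+L$, the coordinates of $P$ are Huber coordinates, so $\mathrm{pen}_P\le\pi D|w_P|^p$. Otherwise $j(P)>j_0+L\ge k+i_0$. Since $P\notin\cT$, it is not exceptional, so $|w_P|\le1$ and $\mathrm{pen}_P\le|w_P|^2\le|w_P|^p$.

Now sum \eqref{eq:local} over the leaves, noting that each $P$ lies in at most one leaf. By \eqref{eq:ctw}, \eqref{eq:V} and \eqref{eq:smooth},
\[
R_n(f_{j^*})\le C|\cT|\log n+C\sum_jT_j+CV(\sigma)\le C(N+\log n).
\]
By \eqref{eq:approx}, $R_n(f)\le CN$.

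\paragraph{The case $d/p<\beta=d/2$ and $q<2$.}
It suffices to bound the regret of the gradient learner, which is an expert at the root. Write $b_j=b_j(p)$ and $v_j=(c_Q)_{Q\in\cD_j}/b_j$, with $v_j=0$ if $b_j=0$. Then $f_{j^*}=\sum_jb_j\ip{v_j}{\Phi^j}$. We have $|v_j|\le1$ because $b_j(2)\le b_j$. By \eqref{eq:cmax}, $v_j$ lies in the range of $\mathrm{Proj}_j$. Also $|g_t|\le1$, $|\Phi^j|^2\le D$ and $|z_{j,t}|\le D2^{-j\delta}$.

Whenever clipping occurs, $g_t$ has the sign of the amount removed or is zero, so $g_t\check y_t\le g_t\sum_ja_{j,t}z_{j,t}$. By convexity of the loss, the regret against $f_{j^*}$ is at most
\[
\sum_j\Big[\sum_tg_tz_{j,t}(a_{j,t}-b_j)+b_j\sum_tg_t\ip{v_{j,t}-v_j}{\Phi^j(x_t)}\Big].
\]
Projected gradient descent from $0$ with step $n^{-1/2}$ and gradients of norm at most $G$ has linear regret at most $\frac12\sqrt n(|v|^2+G^2)$ against each feasible $v$ \citep{Zin03}. The display is therefore at most
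\[
\frac{\sqrt n}2\sum_{j\le j^*}\big(b_j^2+D^24^{-j\delta}+(1+D)b_j\big)\le C\sqrt n(\log n)^{1-1/q},
\]
by Lemma~\ref{lem:coef} and H\"older's inequality. Again \eqref{eq:approx} finishes the proof. \qed

\section{Proof of the running times}

Fix a local learner $\mathsf A(Q,\sigma)$. Split $w=(w',w'')$, where $w'$ holds the coordinates of the cubes of depth at most $j'=\min(j(Q)+L,j^*)$. The penalty on $w''$ is quadratic, and $w'$ has dimension $K'\le2D2^{dL}$.

\paragraph{Eliminating $w''$.}
For $g\in\cP$ and $P\subset Q$ of depth $j^*+1$, let $m_P(g)=\frac12\sum_{s:\,x_s\in P}(y_s-g(x_s))^2$, where the sum is over the stored observations. For $j'<j(P)\le j^*$, let
\[
m_P(g)=\min_{z\in\R^D}\Big\{\tfrac12|z|^2+\sum_{P'\text{ child of }P}m_{P'}\big(g+\sigma_{j(P)}\ip z{\phi_P}\big)\Big\},
\]
identifying $\ip z{\phi_P}$ with the polynomial that it defines on $P$. By induction, $m_P(g)$ is the least penalised loss on $P$, over the coordinates of $P$ and its subcubes, when the ancestors of $P$ contribute $g$.

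Each $m_P$ is a quadratic function of $D$ variables. It vanishes if $P$ contains no input, so only visited cubes are stored. Inserting an observation or changing its label affects only the cubes that contain it, and costs $O(j^*)$ operations. At round $t$ we insert $(x_t,0)$, predict, and then replace the label by $y_t$.

After the insertion, let $q_t(w')$ be the sum of $m_P(g_{P,w'})$ over the cubes $P\subset Q$ of depth $j'+1$. Here $g_{P,w'}$ is the polynomial that $w'$ defines on $P$. The Hessian $\bar G_t$ of $q_t$ is the Schur complement obtained by eliminating $w''$ from $G_t$ after adding the identity to its $w''$ block. The block determinant formula therefore gives
\[
\min_{w''}\tilde F_t(w',w'')=q_t(w')+\Psi(w')+\tfrac14\log\det\big(H(w')+\bar G_{t-1}\big)+\text{const}.
\]
Given $w'$, the optimal coordinates of the cubes containing $x_t$ are recovered from the recursion in $O(j^*)$ operations. These determine the prediction.

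\paragraph{Solving for $w'$.}
For $L=0$ the reduced problem is a quadratic in $D$ variables. This proves the $O(\log n)$ bound in Theorem~\ref{thm:tree}.

In the adaptive forecaster, $L\le5\ell/\delta+1$, so $K'\le C(\log n)^{5d/\delta}$. The reduced objective is convex, and its value and gradient cost $O(K'^3)$ operations. All features are bounded by $n^C$, so $\tilde F_t(0)\le n^C$. Also $\tilde F_t\ge\Psi/2$ and $\psi_i(z)\ge\frac\pi4(|z|-1)$. The minimiser thus lies in a ball of radius $n^C$, on which the objective is at most $n^{C}$ in absolute value, for suitable constants.

On a ball in $\R^{K'}$ where a convex function is bounded by $B$ in absolute value, the ellipsoid method reaches accuracy $\epsilon$ in $O(K'^2\log(B/\epsilon))$ evaluations \citep[Theorem~2.4]{Bub15}. One local prediction therefore costs $O(K'^5\log n)$ operations. Only $(j^*+1)|\Sigma|=O(\log^2n)$ local learners are active in a round, and each is created at its first visit. The mixers and the gradient learner cost $O(\log^2n)$ operations per round. This proves the bound in Theorem~\ref{thm:adapt}. \qed

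\section{Proof of the lower bounds (Theorem~\ref{thm:low})}

Fix an integer $r>\beta$. We draw the sequence at random before the game and bound the expected regret. By \eqref{eq:emb}, the Sobolev cases follow from the Besov cases, except when $d/p<\beta=d/2$ and $d$ is even.

\paragraph{The case $\beta\le d/p$.}
Let $g:\R^d\to[0,1]$ be smooth, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Put $g_k(x)=g(2^kx)$ for $k\ge0$. Then
\[
\omega_r(g_k,2^{-j})_p\le C2^{-kd/p}\min(1,2^{(k-j)r}),
\]
so $\|g_k\|_{B^\beta_{p1}}\le C2^{k(\beta-d/p)}\le C$. For a small constant $a\le M$, all the functions $f^{(k)}=a(2g_k-1)$ therefore belong to $\cF$. At the point $z_i=(2^{-i},0,\dots,0)$, $f^{(k)}$ equals $-a$ if $i\le k$ and $a$ if $i>k$.

Draw $k$ uniformly from $\{0,\dots,2^n-1\}$ and write it with $n$ binary digits. Let $i_t$ have the same first $t-1$ digits as $k$, followed by a one and then zeros. Set $x_t=z_{i_t}$ and $y_t=f^{(k)}(x_t)$. We have $i_t\le k$ exactly when the $t$-th digit of $k$ is $1$. So $y_t$ is uniform on $\{-a,a\}$ and independent of $x_t$ and the past. The learner's expected loss is at least $a^2n$, while $f^{(k)}$ has loss $0$.

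\paragraph{Class construction for $\beta>d/p$.}
Let $n_0=2^{\bar jd}\asymp n$. Let $x_1,\dots,x_{n_0}$ be the centres of the cubes of $\cD_{\bar j}$, and let $y_t=M\epsilon_t$ with independent uniform signs $\epsilon_t$. In the remaining rounds let $(x_t,y_t)=(0,0)$. The learner's expected loss is at least $M^2n_0$. Hence, for any $f\in\cF$ that depends on the signs and satisfies $f(0)=0$,
\begin{equation}\label{eq:offset}
\tilde R_n(\cF)\ge\E\Big[2M\sum_{t\le n_0}\epsilon_tf(x_t)-n\|f\|_\infty^2\Big].
\end{equation}

Let $\chi:\R^d\to[0,1]$ be smooth, with compact support in $(0,1)^d$, and equal to $1$ on $[\frac14,\frac34]^d$. For $Q\in\cD_j$ put $\chi_Q(x)=\chi(2^j(x-x_Q))$ and $S_Q=\sum_{t\le n_0}\epsilon_t\chi_Q(x_t)$. If $j\le\bar j-2$, then $\chi_Q=1$ on at least a fraction $2^{-d}$ of the $n_02^{-jd}$ centres in $Q$. By Khintchine's inequality there is $\kappa=\kappa(d)>0$ such that
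\begin{equation}\label{eq:khin}
\E\sum_{Q\in\cD_j}|S_Q|\ge\kappa\sqrt{n_02^{jd}},\qquad\text{while}\qquad\E\sum_{Q\in\cD_j}S_Q^2\le n_0 .
\end{equation}

For an interval of integers $I\subseteq[0,\bar j-2]$, a number $a>0$, and $s_Q\in\{-1,0,1\}$, let
\begin{equation}\label{eq:f}
f=a\sum_{j\in I}2^{-j\beta}\sum_{Q\in\cD_j}s_Q\chi_Q .
\end{equation}
Then $f(0)=0$ and $\|f\|_\infty\le Ca2^{-\beta\min I}$. The bumps of one level have disjoint supports, so
\[
2^{k\beta}\omega_r(f,2^{-k})_\infty\le Ca\sum_{j\in I}2^{(k-j)\beta}\min(1,2^{(j-k)r})\le Ca\sum_{j\in I}2^{-|j-k|\min(\beta,r-\beta)} .
\]
Young's convolution inequality gives $\|f\|_{B^\beta_{pq}}\le Ca|I|^{1/q}$.

\paragraph{Besov balls.}
Take $s_Q=\sign S_Q$ and $a=\eta|I|^{-1/q}$, with a constant $\eta$ small enough that $f\in\cF$. By \eqref{eq:offset} and \eqref{eq:khin},
\[
\tilde R_n(\cF)\ge2M\kappa a\sqrt{n_0}\sum_{j\in I}2^{j(d/2-\beta)}-Ca^2n2^{-2\beta\min I}.
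\]
We choose $I$ as follows.
\begin{itemize}
\item If $\beta<d/2$, take $I=\{\bar j-2\}$. The bound is $c\eta n^{1-\beta/d}-C\eta^2n^{1-2\beta/d}$.
\item If $\beta>d/2$, take $I=\{\lfloor\log_2n/(2\beta+d)\rfloor\}$, which is allowed for large $n$. The bound is $(c\eta-C\eta^2)n^{d/(2\beta+d)}$.
\item If $\beta=d/2$, take $I=\{\lceil\bar j/2\rceil,\dots,\bar j-2\}$. The bound is $c\eta\sqrt n\,|I|^{1-1/q}-C\eta^2\sqrt n$, and $|I|\asymp\log n$.
\end{itemize}
For small $\eta$, each bound is at least $c\rho_n$.

\paragraph{Sobolev balls with $\beta=d/2\in\mathbb N$.}
Keep $I=\{\lceil\bar j/2\rceil,\dots,\bar j-2\}$. Let $u_j$ be the vector of all derivatives of order $\beta$ of the level-$j$ term in \eqref{eq:f}, and let $U_j=\sum_{i\in I,\,i\le j}u_i$. Whatever the $s_Q$, the function $u_j$ is bounded by $Ca$ and is $Ca2^j$-Lipschitz. It also has mean zero on each cube of $\cD_j$, because $\beta\ge1$ and $\chi$ has compact support. Consequently $|\int\ip{u_i}{u_j}|\le Ca^22^{i-j}$ for $i\le j$. So there is a constant $C_1$, depending only on $d$ and $\chi$, such that
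\begin{equation}\label{eq:U}
\|u_j\|_\infty\le C_1a,\qquad\int_\cX|U_j|^2\le C_1a^2|I|,\qquad|U_{j-1}(x)-U_{j-1}(x')|\le C_1a\ \text{ for }x,x'\in Q\in\cD_j .
\end{equation}

Let $\gamma,\eta>0$ be small constants with $C_1\eta\le1/2$, and set $a=\eta\gamma/\sqrt{|I|}$. Choose the $s_Q$ level by level, from coarse to fine. Call $Q\in\cD_j$ \emph{blocked} if $\sup_Q|U_{j-1}|>\gamma$. Put $s_Q=0$ if $Q$ is blocked, and $s_Q=\sign S_Q$ otherwise.

On a blocked cube $U_j=U_{j-1}$, and on any other cube $|U_j|\le\gamma+C_1a$. By induction, $\|U_j\|_\infty\le2\gamma$ for all $j$. The derivatives of $f$ of order less than $\beta$ are bounded by geometric sums, and hence by $Ca$. Thus $\|f\|_{W_p^\beta}\le C\gamma\le R$ for small $\gamma$, and $f\in\cF$.

By \eqref{eq:U}, $|U_{j-1}|\ge\gamma/2$ everywhere on a blocked cube of $\cD_j$. Chebyshev's inequality then shows that at most $4C_1\eta^22^{jd}$ cubes of $\cD_j$ are blocked, for every realisation of the signs. By Cauchy--Schwarz and \eqref{eq:khin},
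\[
\E\sum_{Q\in\cD_j}s_QS_Q\ge\big(\kappa-2\eta\sqrt{C_1}\big)\sqrt{n_02^{jd}}\ge\frac\kappa2\sqrt{n_02^{jd}}
\]
for small $\eta$. Finally, \eqref{eq:offset} gives
\[
\tilde R_n(\cF)\ge M\kappa a\sqrt{n_0}\,|I|-Ca^2\sqrt n\ge c\sqrt{n\log n}
\]
for large $n$. \qed

\end{document}
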